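\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\divv}{div}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\title{An improved Payne inequality for the whole buckling spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payne's inequality bounds the first buckling eigenvalue of a convex set by four times its first Dirichlet eigenvalue. We prove that a single constant smaller than $4$ works for every index, in every dimension $n\ge2$, and for every mean convex set. As $n\to\infty$ the best constant tends to the value $3.7570\ldots$ of the infinite strip. For convex sets of large dimension it equals this value for every index, and we determine the order of the deficit.
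\end{abstract}

\section{Introduction}
For a bounded open set $\Om\subset\R^n$, we denote by $\la_k(\Om)$ and $\La_k(\Om)$ the eigenvalues, counted with multiplicity, of the Dirichlet and buckling problems
\[
\begin{cases}-\De u=\la u&\text{in }\Om,\\ u=0&\text{on }\partial\Om,\end{cases}
\qquad
\begin{cases}-\De^2v=\La\De v&\text{in }\Om,\\ v=\partial_\nu v=0&\text{on }\partial\Om.\end{cases}
\]
They are the min-max values of $\|\na u\|^2/\|u\|^2$ on $H^1_0(\Om)$ and of $\|\De v\|^2/\|\na v\|^2$ on $H^2_0(\Om)$, where $\|\cdot\|$ is the $L^2$ norm.

Payne \cite{P} showed that $\La_1\le4\la_1$ on convex sets. Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT} proved that for $n\ge2$ the factor $4$ can be replaced by a smaller constant depending on $n$. They asked whether the optimal factor is the ratio $\sigma=3.7570\ldots$ of the infinite strip, which they computed exactly in \cite{ACNT2}. These results concern the first eigenvalue of a convex set. We remove both restrictions.

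Let $d$ be the distance from $\partial\Om$. We call $\Om$ \emph{mean convex} if $\De d\le0$ in $\Om$ in the sense of distributions. All convex sets have this property, and for $C^2$ domains it is equivalent to nonnegative mean curvature of the boundary \cite{LLL}.

\begin{teor}\label{main}
There is an absolute constant $C<4$ such that, for all $n\ge2$, all bounded mean convex open sets $\Om\subset\R^n$ and all $k\ge1$,
\[
\La_k(\Om)\le C\la_k(\Om).
\]
Moreover, the best constant $C_n$ in dimension $n$ satisfies
\begin{equation}\label{Cn}
\sigma\le C_n\le\Big(\sigma+\frac8n\Big)\Big(1+\frac4n\Big)4^{2/n}.
\end{equation}
\end{teor}

For convex sets of large dimension we obtain the sharp inequality, in quantitative form.

\begin{teor}\label{sharp}
There are absolute constants $n_0$ and $c>0$ with the following property. If $n\ge n_0$ and $\Om\subset\R^n$ is a bounded convex open set of minimal width $w$, then for all $k\ge1$
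\[
c\Big(\la_k(\Om)-\frac{\pi^2}{w^2}\Big)\le\sigma\la_k(\Om)-\La_k(\Om)\le\sigma\Big(\la_k(\Om)-\frac{\pi^2}{w^2}\Big).
\]
In particular $\La_k(\Om)<\sigma\la_k(\Om)$, and $\sigma$ is optimal for each $k$.
\end{teor}

Thus, for $n\ge n_0$, the question of \cite{ACNT} has a positive answer for every index. We do not determine the best constant for $n<n_0$, nor its exact value for mean convex sets. We do not compute $n_0$, and $C$ comes from a compactness argument.

On the interval $(0,\pi)$ one has $\La_1=4\la_1$, with buckling eigenfunction $\sin^2t$. Payne's proof views this function as the square of the Dirichlet eigenfunction. We view it as the ground state of $-\partial_t^2+2\cot^2t-2$, and we transplant this operator to $\Om$ by means of $d$. An exact identity then controls the buckling form on a whole spectral subspace. Testing with functions of $d$ is a classical device for Hardy inequalities and for lower bounds on $\la_1$ (see \cite{BFT,Pr}). The use of a pair of oscillating factors in a well-chosen direction comes from \cite{ACNT}, and our estimate on the growth of $\la_k$ adapts \cite{HH}. For Riemannian versions of Payne's bound on the first eigenvalue, see \cite{IS}.

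Throughout, $X\lesssim Y$ means that $X$ is at most an absolute constant times $Y$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\section{Computations in one dimension}
We use two pairs of frequencies $(p,q)$:
\begin{itemize}
\item[(I)] $p=2$ and $q=0$;
\item[(II)] $p\in(1,2)$ and $q\in(0,1)$ solve $\frac{\pi p}2\tan\frac{\pi p}2=-1$ and $\frac{\pi q}2\tanh\frac{\pi q}2=1$.
\end{itemize}
Put $z=p^2+q^2$, $a=p^2-q^2$ and $b=p^2q^2$. In case (II), $z=\sigma$. Indeed, by \cite[Theorem 1.2 and Section 2.1]{ACNT2}, the bottom of the buckling spectrum of a strip of width $\pi$ in $\R^n$, $n\ge2$, is $p^2+q^2$. Consequently
\begin{equation}\label{strip}
\La_1(\Om)\ge\sigma\pi^2/w^2\qquad\text{if $\Om$ lies in a strip of width $w$.}
\end{equation}
The boxes $(-\ell,\ell)^{n-1}\times(0,\pi)$ have $\La_k\ge\sigma$, and $\la_k\to1$ as $\ell\to\infty$. So no constant below $\sigma$ is admissible for any $k$.

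In both cases there are $A,B>0$ with $A+B=1$ such that
\[
h(y)=A\cos py+B\cosh qy
\]
satisfies $h(\pi/2)=h'(\pi/2)=0$. It solves $h''''+ah''-bh=0$. Set $\beta=-h''(0)$, and for $0<t<\pi/2$
\[
g(t)=\sin t,\qquad G(t)=h(\pi/2-t),\qquad W(t)=G''(t)/G(t).
\]
For $t\ge\pi/2$ we extend these functions by $g=G=1$ and $W=-\beta$. Finally, let
\begin{gather*}
\gamma=a-\beta+b/\beta,\qquad\chi=2(W+\beta),\qquad P=-G^2W',\\
\omega_1=G^2(\chi+\gamma),\qquad\omega_2=GG'(\chi+\gamma)-P.
\end{gather*}
In case (I) we have $G=g^2$, $\beta=\gamma=2$, $W=2(g'/g)^2-2$, $\omega_1=2g^2(1+g'^2)$ and $\omega_2=4gg'^3$.

\begin{lemma}\label{profile}
In both cases $\beta>1$, $W\ge-\beta$, and $t^2W(t)\to2$ as $t\to0$. Moreover
\begin{gather*}
G\le g,\qquad GG'\le\beta gg',\\
G\asymp\omega_1\asymp g^2,\qquad G'\asymp P\asymp gg',\qquad\chi G^2\asymp g^2g'^2,\qquad\omega_2\gtrsim gg'^3.
\end{gather*}
\end{lemma}
\begin{proof}
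In case (I) this is clear from the explicit formulas, so consider case (II). We work with $y=\pi/2-t\in(0,\pi/2)$ and write $N=-h'$, $Y=\cosh qy$.

\step{1}{Comparison with $g$}
The function $N/(p\sin py)=A-BY'/(p\sin py)$ is strictly decreasing and vanishes at $\pi/2$. Hence $N>0$ and $h>0$. Since $h''=-p^2h+zBY$, we have $h''(\pi/2)>0$, and
\[
W=-p^2+zB\,Y/h
\]
is strictly increasing in $y$. This gives $W\ge-\beta$ and the behaviour of $W$ at $t=0$. Note also that $zB=p^2-\beta$ and $zA=q^2+\beta$.

The function $h'\cos y+h\sin y$ vanishes at both endpoints and has derivative $(W+1)h\cos y$. So $W+1$ changes sign, which means $\beta>1$, and the function is nonpositive. Therefore $h\le\cos y$. Now $N'=-Wh\le\beta\cos y$ gives $N\le\beta\sin y$. This proves $G\le g$ and $GG'\le\beta gg'$.

\step{2}{The inequality $hY'\le(q^2/\beta)YN$}
The function $\rho=YN-\beta h\sinh(qy)/q$ vanishes at both endpoints. Using $N'=\beta h-zB(Y-h)$ and $Y-h=A(Y-\cos py)$, we find $\rho'=zAY(Y-\cos py)(T-B)$, where
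\[
T=\frac{N\tanh qy}{q(Y-\cos py)}=\frac{\tanh qy}{qy}\cdot py\cot\frac{py}2\cdot\Big(1+\frac{\sinh^2(qy/2)}{\sin^2(py/2)}\Big)^{-1}\cdot\frac N{p\sin py}.
\]
All four factors are positive and decreasing. Thus $\rho'$ is first positive and then negative, and $\rho\ge0$ as required.

\step{3}{The weights}
We have $\gamma=zB(1+q^2/\beta)$, and so
\begin{gather*}
\chi G^2=2zBh(Y-h),\qquad P=zB(hY'+YN),\qquad\omega_1=zBh\big(2Y-h+q^2h/\beta\big),\\
\omega_2=zB\big[(Y-h)N+q^2hN/\beta-hY'\big]\ge zB(1-q^2/\beta)(Y-h)N,
\end{gather*}
where we used Step 2. Since $q^2<1<\beta$, $h\asymp t^2$, $N\asymp ty$ and $Y-h\asymp y^2$, the remaining estimates follow.
\end{proof}

\section{An auxiliary Schr\"odinger operator}
From now on $\Om$ is bounded and mean convex, so that $\kappa=-\De d$ is a nonnegative measure. The functions of the previous section are always evaluated at $d(x)$. We put
\[
L=\{d<\pi/2\},\qquad K=\{d\ge\pi/2\},\qquad\Sigma=\{\pi/6<d<\pi/3\}.
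\]
For $\vp\in C_c^\infty(\Om)$ we write $\psi=\vp/G$ and define $H\vp=-\De\vp+W\vp$ and
\[
Q(\vp)=\|\De\vp\|^2-a\|\na\vp\|^2-b\|\vp\|^2,\qquad
\cD(\vp)=\int\omega_1|\na\psi|^2+\int\omega_2\psi^2\,d\kappa.
\]

\begin{prop}\label{identity}
The operator $H$ is essentially self-adjoint on $C_c^\infty(\Om)$. Its closure has discrete spectrum in $[-\beta,\infty)$ and domain contained in $H^2_0(\Om)$. The quantities $\cD(\vp)$ and $\|\psi\|$ extend continuously to this domain in the graph norm, and on it
\begin{equation}\label{id}
Q(\vp)=\|H\vp\|^2+(\beta+b/\beta)\langle H\vp,\vp\rangle-\cD(\vp).
\end{equation}
If $\la_j(\Om)\le1$, then $H$ has at least $j$ nonpositive eigenvalues.
\end{prop}
\begin{proof}
\step{1}{The identity}
Since $|\na d|=1$ a.e., for locally Lipschitz $F$ and compactly supported Lipschitz $v$ we have
\begin{equation}\label{parts}
\int Fv\,d\kappa=\int F'v+\int F\,\na d\cdot\na v.
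\end{equation}
For compactly supported Lipschitz $\psi,\psi_1$, this gives the ground state representation
\begin{equation}\label{gs}
\int\big(\na(G\psi)\cdot\na(G\psi_1)+WG^2\psi\psi_1\big)=\int G^2\na\psi\cdot\na\psi_1+\int GG'\psi\psi_1\,d\kappa-\beta\int_K\psi\psi_1.
\end{equation}
Let $\vp\in C_c^\infty(\Om)$ and $f=H\vp$. Substituting $\De\vp=W\vp-f$ and $2W+a=\chi+a-2\beta$, we get
\[
Q(\vp)=\|f\|^2+(2\beta-a)\langle f,\vp\rangle-\langle f,\chi\vp\rangle+\int(W^2+aW-b)\vp^2.
\]
We have $G^2\chi'=-2P$, and $\chi=P=0$ on $K$. Hence \eqref{gs} with $\psi_1=\chi\psi$ and \eqref{parts} with $F=P$ yield
\[
\langle f,\chi\vp\rangle=\int\chi G^2|\na\psi|^2+\int(\chi GG'-P)\psi^2\,d\kappa+\int_LP'\psi^2.
\]
On $L$ we have $P=G'G''-GG'''$, so the equation for $h$ gives $P'=(W^2+aW-b)G^2$. On $K$ we have $W^2+aW-b=-\gamma\beta$. We obtain \eqref{id} by eliminating $\int_K\psi^2$ through \eqref{gs} with $\psi_1=\psi$.

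\step{2}{The domain}
We use a standard cut-off argument. Choose $m$ such that $W+m\ge\frac32d^{-2}$, and suppose that $v\in L^2(\Om)$ solves $(-\De+W+m)v=0$ in distributions. Then $v\in H^2_{\rm loc}(\Om)$, and testing with $(d-\varepsilon)_+^2v$ gives
\[
\int(W+m)(d-\varepsilon)_+^2v^2\le\int v^2.
\]
Letting $\varepsilon\to0$ we find $v=0$, which proves essential self-adjointness.

We have $\|\na\vp\|^2\le\langle(H+\beta)\vp,\vp\rangle$, so $H\ge-\beta$ and the resolvent is compact. Since $\cD\ge0$, identity \eqref{id} shows that the graph norm controls $\|\De\vp\|$ and $\cD(\vp)$. It then controls $\|W\vp\|$ and $\|\psi\|$ as well, and \eqref{id} extends by density.

\step{3}{Counting eigenvalues}
Let $u=g\psi\in C_c^\infty(\Om)$. As in \eqref{gs},
\[
\|\na u\|^2-\|u\|^2=\int g^2|\na\psi|^2+\int gg'\psi^2\,d\kappa-\int_K\psi^2.
\]
By Lemma \ref{profile} and \eqref{gs}, the function $\vp=(G/g)u$ satisfies
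\[
\int\big(|\na\vp|^2+W\vp^2\big)\le\beta\big(\|\na u\|^2-\|u\|^2\big).
\]
The multiplier $G/g$ is Lipschitz and $W(G/g)^2$ is bounded. So $u\mapsto\vp$ extends to an injective map from $H^1_0(\Om)$ to the form domain of $H$, with the same inequality. We apply it to the span of the first $j$ Dirichlet eigenfunctions.
\end{proof}

Let $E$ be the span of the eigenfunctions of $H$ with nonpositive eigenvalue. For $\Phi\in E$ we have $\|\na\Phi\|^2\le\beta\|\Phi\|^2$ and
\begin{equation}\label{gain}
-Q(\Phi)=\cD(\Phi)+\big\langle|H|(\beta+b/\beta-|H|)\Phi,\Phi\big\rangle\ge\cD(\Phi).
\end{equation}

\begin{oss}
In case (I), \eqref{gain} and scaling already give $\La_k\le4\la_k$ for all $k$. Only $|\na d|=1$ and $\De d\le0$ were used, so this also holds on compact Riemannian manifolds with boundary on which $\De d\le0$. There the factor $4$ is attained for $k=1$ by the product of an interval and a short circle.
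\end{oss}

\begin{lemma}\label{band}
Let $0\le u\le1$ be a measurable function such that $0\le-\divv(u\na d)\le\kappa$. Then, on the domain of $H$,
\[
\int_Lu\psi^2\lesssim\cD(\vp)+\int_\Sigma u\psi^2.
\]
\end{lemma}
\begin{proof}
By density we may take $\vp\in C_c^\infty(\Om)$. Let $F(0)=0$, with $F'=1$ on $(0,\pi/6)\cup(\pi/3,\pi/2)$, $F'=-2$ on $(\pi/6,\pi/3)$, and $F'=0$ afterwards. Then $F=0$ on $K$, $F_+\lesssim\omega_2$ and $F^2\lesssim\omega_1$. Testing $\divv(u\na d)$ with $F\psi^2$ gives
\[
\int_Lu\psi^2-3\int_\Sigma u\psi^2\le\int F_+\psi^2\,d\kappa+2\int_Lu|F\psi||\na\psi|\lesssim\cD(\vp)+\Big(\cD(\vp)\int_Lu\psi^2\Big)^{1/2}.
\]
Young's inequality concludes the proof.
\end{proof}

\section{Proof of the main result}
\subsection{A constant below 4 in each dimension}
Here $n\ge2$ is fixed and we work in case (I). Thus $Q(\vp)=\|\De\vp\|^2-4\|\na\vp\|^2$, and $Q(\cdot,\cdot)$ denotes the associated bilinear form. For $\Phi=G\psi\in E$, $f=H\Phi$ and $U\subset\Om$, set
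\[
\cE_U(\Phi)=\int_U\Big(\omega_1|\na\psi|^2+\tfrac12|\na f|^2+(g'/g)^2f^2\Big).
\]
The last two terms integrate over $\Om$ to $\frac12\langle(H+2)f,f\rangle\le\langle|H|(2-|H|)\Phi,\Phi\rangle$. Hence \eqref{gain} gives $\cE_\Om(\Phi)\le-Q(\Phi)$.

The next lemma says that near each point of $\Sigma$ either $\cE$ controls $\psi$, or a local perturbation lowers $Q$.

\begin{lemma}\label{local}
There is $R=R(n)\ge4$ such that, for every bounded mean convex $\Om\subset\R^n$ and every $x\in\Sigma$, there are an open set $U\supset B(x,1/4)$ and $\zeta\in C_c^\infty(U)$ with these properties.
\begin{itemize}
\item[(a)] $\|\na\zeta\|\le R$, $d\ge1/R$ on $U$, and any two points of $U$ are joined in $U$ by a path of length at most $R$.
\item[(b)] For all $\Phi\in E$, if $\tau$ is the mean of $\psi$ over $B(x,1/4)$, then
\[
2\tau Q(\Phi,\zeta)+\tau^2Q(\zeta)\le\tfrac9{10}\cE_U(\Phi)-\tau^2/R.
\]
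\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the statement fails with $R=j$ for a set $\Om_j$ and the point $x=0$. Extend the distance functions $d_j$ by zero. Along a subsequence they converge locally uniformly to the distance $d$ from a closed set. Let $O$ be the component of $\{d>0\}$ containing $0$. In $O$ we have $|\na d|=1$ a.e. and $\kappa=-\De d\ge0$.

\step{1}{The limit is a strip of width $\pi$}
Take a smooth domain $U\Subset O$ containing $B(0,1/4)$. For large $j$ the pair $U$, $\zeta=0$ satisfies (a), so it violates (b). Hence there are $\Phi_j$ with $\tau_j=1$ and $\cE_U(\Phi_j)\le2/j$. By Poincar\'e's inequality, $\psi_j\to1$ and $f_j\to0$ in $H^1(U)$. For $f_j$ we use that $g'/g$ is bounded below on $B(0,1/4)$.

Since $U$ is arbitrary, passing to the limit in $f_j=H\Phi_j$ gives $\De(G(d))=W(d)G(d)$ in $O$. This reads
\[
G'(d)\,\kappa=2\cdot\mathbf1_{\{d\ge\pi/2\}}.
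\]
The two sides are concentrated on disjoint sets, so both vanish. Thus $\{d\ge\pi/2\}\cap O$ is negligible and $d$ is harmonic on $\{d<\pi/2\}\cap O$.

A harmonic function with gradient of length one is locally affine. Each component of $\{d<\pi/2\}\cap O$ is therefore open and closed in a strip of width $\pi/2$, and equals that strip. Being disjoint, these strips are parallel. Choose coordinates $(x',y)$ in which the one containing our base point is $\{0<y<\pi/2\}$, with $d=y$. Then $d\ge\pi-y>0$ for $\pi/2\le y<\pi$.

A component meeting $\{\pi/2<y<\pi\}$ has a face on which $d=0$, so it is of the form $\{s<y<s+\pi/2\}$ with $\pi/2\le s<\pi$. Two such strips would overlap, so there is only one, and density forces $s=\pi/2$. Hence $O=\{0<y<\pi\}$ and $d=\min(y,\pi-y)$.

\step{2}{A perturbation in the strip}
Let $\varepsilon>0$ be a small absolute constant. By dilation we find a ball $B'\subset\R^{n-1}$ of radius at least $1$, centred at the projection of the base point, and $\eta\in C_c^\infty(B')$ with $\|\na\eta\|=1$ and $\|\De\eta\|\le\varepsilon$. The function $\zeta_\infty=\eta(x')\sin^2y$ satisfies
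\[
(\De+4)\zeta_\infty=2\eta+\sin^2y\,\De\eta,\qquad Q(\zeta_\infty)=-\frac\pi2+\frac{3\pi}8\|\De\eta\|^2\le-\frac32.
\]
Let $U_j=B'\times(s_j,\pi-s_j)$, where $s_j\to0$ so slowly that $s_j\ge2/j$ and $|d_j-d|\le s_j/2$ on $U_j$. Take $\zeta_j\in C_c^\infty(U_j)$ converging to $\zeta_\infty$ in $H^2$. For large $j$ these satisfy (a). So there are $\Phi_j$ violating (b), and we normalize them by $\tau_j^2+\cE_{U_j}(\Phi_j)=1$.

The one-dimensional Hardy inequality near $y=0,\pi$ and Poincar\'e's inequality bound $\psi_j$ in $L^2(U_j)$. Poincar\'e's inequality in $y$ gives $\int_{U_j}f_j^2\lesssim\cE_{U_j}(\Phi_j)$. Thus $\De\Phi_j=WG\psi_j-f_j$ is bounded in $L^2(U_j)$.

Pass to a subsequence such that $\tau_j\to\tau$ and $\cE_{U_j}(\Phi_j)\to\cE$, and such that $\psi_j,f_j$ have weak local $H^1$ limits $\psi,f$. On $B'\times(0,\pi)$ we then have
\[
\psi\in L^2,\qquad\int\omega_1|\na\psi|^2\le\cE,\qquad\int f^2\lesssim\cE,\qquad-\divv(\sin^4y\,\na\psi)=f\sin^2y.
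\]
Moreover
\[
Q(\Phi_j,\zeta_j)=\int\De\Phi_j\,(\De+4)\zeta_j\longrightarrow I=\int(2\psi\cos2y-f)(2\eta+\sin^2y\,\De\eta).
\]
Test the equation for $\psi$ with $2\eta/\sin^2y$ and integrate by parts in $y$. The cut-off errors at $y=0,\pi$ tend to zero because $\psi$ and $\sin y\,\na\psi$ belong to $L^2$. We get
\[
\int(4\psi\cos2y-2f)\eta=-2\int\sin^2y\,\na'\psi\cdot\na\eta,
\]
where $\na'$ is the gradient in $x'$. Therefore
\[
I=-4\int\sin^2y\cos^2y\,\na'\psi\cdot\na\eta-\int f\sin^2y\,\De\eta.
\]
Now $\omega_1\ge4\sin^2y\,|\cos y|$ and $\int_0^\pi4\sin^2y\,|\cos y|^3\,dy=16/15$. For $\varepsilon$ small, the Cauchy--Schwarz inequality gives $I^2\le\frac{11}{10}\cE$. The failure of (b) now implies
\[
\tfrac9{10}\cE\le2\tau I-\tfrac32\tau^2\le\tfrac45\cE-\tfrac18\tau^2,
\]
which contradicts $\tau^2+\cE=1$.
\end{proof}

\begin{prop}\label{fixed}
We have $C_n<4$ for every $n\ge2$.
\end{prop}
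\begin{proof}
Scale $\Om$ so that $\la_k(\Om)=1$. Then $\dim E\ge k$. Choose a maximal family of points $x_i\in\Sigma$ whose sets $U_i$ from Lemma \ref{local} are pairwise disjoint. It is finite, since each $U_i$ contains a ball of radius $1/4$. Consider the linear map
\[
E\ni\Phi\longmapsto\vp=\Phi+\sum_i\tau_i(\Phi)\zeta_i\in H^2_0(\Om),
\]
and put $S=-Q(\Phi)+\sum_i\tau_i^2$. By (b) and $\cE_\Om(\Phi)\le-Q(\Phi)$,
\begin{equation}\label{neg}
Q(\vp)\le\tfrac1{10}Q(\Phi)-\frac1R\sum_i\tau_i^2\le-\frac S{10R}.
\end{equation}
If $\vp=0$, then all $\tau_i$ vanish and $\Phi=0$. So the map is injective.

Below, $M$ denotes constants depending only on $n$. By maximality, each $x\in\Sigma$ is joined to some $x_i$ by a path of length at most $2R$ in $\{d\ge1/R\}$. Poincar\'e's inequality on a chain of balls along this path gives
\[
\int_{B(x,1/4)}\psi^2\le M\Big(\tau_i^2+\int_{\Om\cap B(x,3R)}\omega_1|\na\psi|^2\Big).
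\]
We sum over a maximal $1/4$-separated subset of $\Sigma$. Each index $i$ and each point of $\Om$ is counted at most $M$ times, so $\int_\Sigma\psi^2\le MS$. Lemma \ref{band} with $u=1$ then gives
\[
\|\na\Phi\|^2\lesssim\cD(\Phi)+\int_L\psi^2\le MS,
\]
and hence $\|\na\vp\|^2\le MS$. Together with \eqref{neg}, this shows that $\La_k(\Om)\le4-1/(10RM)$.
\end{proof}

\subsection{The limit of large dimension}
For the rest of the paper we work in case (II). Following \cite{ACNT}, we associate with $\Phi\in H^2_0(\Om)$ the functions $\vp_c=\Phi\cos qx_i$ and $\vp_s=\Phi\sin qx_i$. Since $a=\sigma-2q^2$ and $b=q^2(\sigma-q^2)$, we have
\begin{equation}\label{osc}
\begin{gathered}
\|\na\vp_c\|^2+\|\na\vp_s\|^2=\|\na\Phi\|^2+q^2\|\Phi\|^2,\\
J_i(\Phi):=\sum_{\vp=\vp_c,\vp_s}\big(\|\De\vp\|^2-\sigma\|\na\vp\|^2\big)=Q(\Phi)+4q^2\|\partial_i\Phi\|^2.
\end{gathered}
\end{equation}
The buckling problem on $H^2_0\oplus H^2_0$ has the eigenvalues $\La_j$ with doubled multiplicity. Therefore, for $\varepsilon\in\R$,
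\begin{equation}\label{double}
J_i(\Phi)\le\varepsilon\big(\|\na\Phi\|^2+q^2\|\Phi\|^2\big)\text{ on a $2k$-dimensional space}\ \Longrightarrow\ \La_k\le\sigma+\varepsilon.
\end{equation}
The loss in the index is compensated by a shifted form of an estimate of Harrell and Hermi \cite{HH}.

\begin{lemma}\label{growth}
Let $u_j$ be orthonormal Dirichlet eigenfunctions. Suppose that, for some $m\le n$ and $s\ge0$, the numbers $\ell_j=\la_j-s$ satisfy $\sum_{i\le m}\|\partial_iu_j\|^2\le\ell_j$ for all $j$. Then $\ell_{Mk}\le(1+4/m)M^{2/m}\ell_k$ for all positive integers $M$ and $k$.
\end{lemma}
\begin{proof}
Let $R_\alpha(t)=\sum_j(t-\ell_j)_+^\alpha$. The Harrell--Stubbe trace identity \cite{HS} gives, for each $i$,
\[
R_2(t)\le4\sum_j(t-\ell_j)_+\|\partial_iu_j\|^2;
\]
see the proof of \cite[Theorem 2.1]{HH}. Averaging over $i\le m$, we get $R_2\le\frac{4t}{m+4}R_1$. Since $R_2'=2R_1$, the function $t^{-2-m/2}R_2(t)$ is nondecreasing. By the Cauchy--Schwarz inequality we also get $R_2(t)\le(\frac{4t}{m+4})^2\,\#\{j:\ell_j<t\}$.

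At $t_0=(1+4/m)\ell_k$ we have $R_2(t_0)\ge k(\frac{4t_0}{m+4})^2$. Hence $\#\{j:\ell_j<t\}\ge k(t/t_0)^{m/2}$ for $t\ge t_0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scale $\Om$ so that $\la_{4k}=1$, and take a $4k$-dimensional subspace of $E$. On it, the traces of the forms $\|\partial_i\Phi\|^2$ relative to $\|\na\Phi\|^2$ add up to $4k$. So one of them is at most $4k/n$. For this $i$ we have $\|\partial_i\Phi\|^2\le\frac2n\|\na\Phi\|^2$ on a subspace of dimension $2k$. Since $Q\le0$ on $E$ and $q<1$, \eqref{double} gives
\[
\La_k\le(\sigma+8/n)\la_{4k}.
\]
Lemma \ref{growth} with $m=n$ and $s=0$ yields the upper bound in \eqref{Cn}. The lower bound was observed after \eqref{strip}. Thus $C_n\to\sigma<4$, and Proposition \ref{fixed} shows that $\sup_{n\ge2}C_n<4$.
\end{proof}

\section{The sharp constant for convex sets}
Let $\Om$ be convex, with inradius $r$ and minimal width $w$. We choose coordinates such that
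\[
\Om\subset\{|x_n|<w/2\}\qquad\text{and}\qquad\pm\tfrac w2e_n\in\partial\Om.
\]
This is possible because the ball of radius $w$ centred at $0$ touches the boundary of $\overline\Om-\overline\Om$ from inside. We write $\na'$ for the gradient in the first $n-1$ variables and $\theta=|\na'd|$.

\begin{lemma}\label{width}
We have $w\le8\la_1r^3$.
\end{lemma}
\begin{proof}
In this proof, place the origin at the centre of an inscribed ball. There are unit vectors $\nu_i$ and weights $\alpha_i>0$ with $\sum\alpha_i=1$, $\sum\alpha_i\nu_i=0$ and $\Om\subset\{x\cdot\nu_i<r\}$. Let $m=\max_{|e|=1}\sum\alpha_i|\nu_i\cdot e|$. Hardy's inequality in half-spaces and Jensen's inequality give
\[
\frac1{r^2}\le\sum_i\alpha_i\int\frac{u_1^2}{(r-x\cdot\nu_i)^2}\le4\sum_i\alpha_i\|\partial_{\nu_i}u_1\|^2\le4m\la_1.
\]
For a maximizing $e$, the vector $v=\sum_{\nu_i\cdot e>0}\alpha_i\nu_i=-\sum_{\nu_i\cdot e\le0}\alpha_i\nu_i$ has length at least $m/2$. On $\Om$, the function $x\cdot v$ ranges in an interval of length at most $r$. Hence $w\le2r/m$.
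\end{proof}

\begin{lemma}\label{tilt}
On the domain of $H$ we have $\int_L\theta^2\psi^2\lesssim(1+w^2)\cD(\vp)$.
\end{lemma}
\begin{proof}
By density we take $\vp\in C_c^\infty(\Om)$. We first claim that, for every Borel function $u$ of $\na d$ with values in $[0,1]$,
\begin{equation}\label{rays}
0\le-\divv(u\na d)\le\kappa.
\end{equation}
Indeed, $T_sx=x-s\na d(x)$ is defined a.e. on $\{d>s\}$ and preserves $\na d$. By the concavity of $d$, it does not decrease distances. Hence $\int u\,(v\circ T_s)\le\int uv$ for $0\le v\in C_c^\infty(\Om)$ and small $s$. Differentiating at $s=0$ gives the first inequality in \eqref{rays}. Replacing $u$ by $1-u$ gives the second.

Let $Z=e_n-(\partial_nd)\na d$. Then $Z\cdot\na d=0$, $Z\cdot e_n=\theta^2$ and $|Z|=\theta$. Moreover $|\divv Z|\le\kappa$, by \eqref{rays} with $u=(1+\partial_nd)/2$. Testing $\divv Z$ with $x_nF\psi^2$, where $F=g^2g'^3$, we obtain
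\[
\int F\theta^2\psi^2\le\frac w2\int F\psi^2\,d\kappa+w\int F\theta|\psi||\na\psi|.
\]
Since $F\lesssim\min(\omega_1,\omega_2)$, Young's inequality gives $\int_\Sigma\theta^2\psi^2\lesssim(1+w^2)\cD(\vp)$. We conclude by Lemma \ref{band} with $u=\theta^2$.
\end{proof}

\begin{lemma}\label{virial}
Let $\Phi=G\psi$ be a normalized eigenfunction of $H$ with eigenvalue $e\le0$, and let $\Gamma=-Q(\Phi)$. For any choice of the origin,
\[
\int P\,\big(d-x\cdot\na d-\tfrac\pi2\big)\psi^2\lesssim\Gamma.
\]
\end{lemma}
\begin{proof}
Since $b>0$, \eqref{gain} gives $\cD(\Phi)+|e|\lesssim\Gamma$. For $\vp\in C_c^\infty(\Om)$, integration by parts gives
\[
2\big\langle H\vp,x\cdot\na\vp+\tfrac n2\vp\big\rangle=2\|\na\vp\|^2+\int P\,(x\cdot\na d)\,(\vp/G)^2.
\]
Both sides are continuous in the graph norm, and the left side vanishes on eigenfunctions. Hence
\begin{equation}\label{vir}
2\|\na\Phi\|^2=-\int P\,(x\cdot\na d)\,\psi^2.
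\end{equation}
For $0<t<\pi/2$, with $y=\pi/2-t$, define
\[
F=y(G'^2-GG'')+GG',\qquad X(t)=-2\int_t^{\pi/2}\frac F{G^2},
\]
and extend both by zero. Then $F'=yP+2GG''$ and $G^2X'=2F$. Again let $\vp=G\psi\in C_c^\infty(\Om)$. Formula \eqref{gs} with $\psi_1=X\psi$ and formula \eqref{parts} give
\[
\int_LF'\psi^2=\int(F+GG'X)\psi^2\,d\kappa+\int G^2X|\na\psi|^2-\langle H\vp,X\vp\rangle.
\]
Formula \eqref{gs} also gives $\|\na\vp\|^2=\int G^2|\na\psi|^2+\int GG'\psi^2\,d\kappa-\int_LGG''\psi^2$. Combining the two,
\begin{multline*}
2\|\na\vp\|^2-\int P\,\big(\tfrac\pi2-d\big)\psi^2-\langle H\vp,X\vp\rangle\\
=\int(2-X)G^2|\na\psi|^2+\int(2GG'-F-GG'X)\psi^2\,d\kappa.
\end{multline*}
As $t\to0$ we have $F=O(t^2)$ and $X=O(1/t)$. As $y\to0$ we have $X=O(y^2)$ and $2GG'-F=O(y^3)$, because $(2GG'-F)'=2G'^2-yP=O(y^2)$. By Lemma \ref{profile}, the right side is thus $\lesssim\cD(\vp)$. The resulting inequality extends to $\Phi$ by density.

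Finally, $|X|\lesssim1+(W+\beta)$ and $\int(W+\beta)\Phi^2\le\beta$, so $|\langle H\Phi,X\Phi\rangle|\lesssim|e|$. Together with \eqref{vir}, this proves the lemma.
\end{proof}

\begin{prop}\label{deficit}
There is an absolute constant $c_1>0$ such that the following holds. If $\la_1(\Om)\le1$, $\delta=1-\pi^2/w^2$, and $\Phi,\Gamma$ are as in Lemma \ref{virial}, then
\[
\Gamma\ge c_1\big(\delta+\|\na'\Phi\|^2\big).
\]
\end{prop}
\begin{proof}
We have $0<\delta<1$ and $\|\na\Phi\|^2\le\beta$. So we may assume that $\Gamma$ is smaller than any given absolute constant. By Lemma \ref{profile},
\[
\beta-|e|=\|\na\Phi\|^2+\frac12\int\chi\Phi^2\lesssim\cD(\Phi)+\int P\psi^2.
\]
Since $\cD(\Phi)+|e|\lesssim\Gamma$, it follows that $\int P\psi^2\gtrsim1$.

First put the origin at the centre of an inscribed ball. The concavity of $d$ gives $d-x\cdot\na d\ge r$, so Lemma \ref{virial} shows that $r\lesssim1$. Then $w\lesssim1$ by Lemma \ref{width}, and $\int_L\theta^2\psi^2\lesssim\Gamma$ by Lemma \ref{tilt}. Hence
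\[
\|\na'\Phi\|^2\le2\int G^2|\na\psi|^2+2\int G'^2\theta^2\psi^2\lesssim\Gamma.
\]
Now return to the coordinates chosen at the beginning of the section. The concavity of $d$, applied at the points $\pm\frac w2e_n$, gives
\[
d-x\cdot\na d\ge\tfrac w2|\partial_nd|\ge\tfrac w2(1-\theta^2).
\]
By Lemma \ref{virial} again,
\[
\delta\lesssim(w-\pi)\int P\psi^2\lesssim\Gamma+w\int_L\theta^2\psi^2\lesssim\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound and the optimality of $\sigma$ follow from \eqref{strip}. For the lower bound, let $c_2=\sigma(\beta+q^2)$ and fix an integer $M\ge8c_2/c_1$. Scale $\Om$ so that $\la_{Mk}=1$, and let $\delta=1-\pi^2/w^2>0$.

\step{1}{An upper bound for $\La_k$}
By Proposition \ref{identity}, $H$ has $Mk$ orthonormal eigenfunctions $\Phi_j$ with nonpositive eigenvalues. Let $V$ be their span and $\Gamma_j=-Q(\Phi_j)$. By Proposition \ref{deficit}, there is $i\le n-1$ such that
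\[
\sum_j\|\partial_i\Phi_j\|^2\le\frac1{c_1(n-1)}\sum_j\Gamma_j.
\]
Assume that $n-1\ge8/c_1$. Then the trace of $J_i$ on $V$, relative to the $L^2$ norm, is at most
\[
-\tfrac12\sum_j\Gamma_j\le-\tfrac12c_1\delta Mk.
\]
On the other hand, \eqref{strip} and \eqref{osc} show that on $V$
\[
J_i(\Phi)\ge-\sigma\delta\big(\|\na\Phi\|^2+q^2\|\Phi\|^2\big)\ge-c_2\delta\|\Phi\|^2.
\]
Therefore at least $c_1Mk/(4c_2)\ge2k$ eigenvalues of $J_i$ on $V$ are at most $-c_1\delta/4$. By \eqref{double},
\[
\La_k\le\sigma-2c\delta,\qquad\text{where }c=\frac{c_1}{8(\beta+q^2)}.
\]

\step{2}{A lower bound for $\la_k$}
The one-dimensional Poincar\'e inequality in $x_n$ gives $\|\na'u_j\|^2\le\la_j-\pi^2/w^2$. So Lemma \ref{growth} applies with $m=n-1$ and $s=\pi^2/w^2$, and gives
\[
\delta\le\vartheta_n\Big(\la_k-\frac{\pi^2}{w^2}\Big),\qquad\vartheta_n=\Big(1+\frac4{n-1}\Big)M^{2/(n-1)}.
\]
Thus $1-\la_k\le(1-1/\vartheta_n)\delta$. Since $M$ is an absolute constant, $\vartheta_n\to1$. For $n\ge n_0$ we therefore have $\sigma(1-1/\vartheta_n)\le c$, and
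\[
\sigma\la_k-\La_k\ge c\delta\ge c\Big(\la_k-\frac{\pi^2}{w^2}\Big).
\]
The last bracket is positive because $\Om$ is bounded.
\end{proof}

\begin{open}
Does $\La_k(\Om)\le\sigma\la_k(\Om)$ hold for every $k$ and every bounded mean convex set, in each dimension $n\ge2$?
\end{open}

\begin{thebibliography}{99}
\bibitem{ACNT} P. Acampora, E. Cristoforoni, C. Nitsch, C. Trombetti, \emph{An improved version of a spectral inequality by Payne}, arXiv:2507.08631.
\bibitem{ACNT2} P. Acampora, E. Cristoforoni, C. Nitsch, C. Trombetti, \emph{On the buckling eigenvalue of unbounded cylinders}, arXiv:2607.15981.
\bibitem{BFT} G. Barbatis, S. Filippas, A. Tertikas, \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{HH} E. M. Harrell II, L. Hermi, \emph{Differential inequalities for Riesz means and Weyl-type bounds for eigenvalues}, J. Funct. Anal. 254 (2008); arXiv:0705.3673.
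\bibitem{HS} E. M. Harrell II, J. Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{IS} S. Ilias, A. Shouman, \emph{Inequalities between Dirichlet, Neumann and buckling eigenvalues on Riemannian manifolds}, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem{LLL} R. T. Lewis, J. Li, Y. Li, \emph{A geometric characterization of a sharp Hardy inequality}, J. Funct. Anal. 262 (2012); arXiv:1103.5429.
\bibitem{P} L. E. Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J. Rational Mech. Anal. 4 (1955).
\bibitem{Pr} M. H. Protter, \emph{A lower bound for the fundamental frequency of a convex region}, Proc. Amer. Math. Soc. 81 (1981).
\end{thebibliography}
\end{document}
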